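\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\val}{\operatorname{val}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

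\begin{document}
\title{Irreducible characters of affine superalgebras\\ and partial mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We study the supercharacters of arbitrary irreducible highest weight modules over an affine Lie superalgebra, without assuming integrability or tameness. We prove the conjecture of Kac and Wakimoto that they are meromorphic in the half space $\Im\tau>0$. At every real non-critical level we show that the numerator satisfies an explicit elliptic difference equation whose right-hand side is a finite sum of elementary functions. When the components of the relevant integral root system have rank one, we solve this equation: the numerator is a finite combination of partial mock theta functions, and we determine when ordinary mock theta functions suffice. At real non-critical levels this covers all irreducible highest weight modules over affine $s\ell(2|1)$, $osp(3|2)$, $ps\ell(2|2)$ and $D(2,1;a)$, and over the $N=2,3,4$ and big $N=4$ superconformal algebras.

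\setcounter{section}{-1}
\section{Introduction}

Let $\fg$ be a basic simple finite-dimensional Lie superalgebra with invariant form $(.|.)$ and dual Coxeter number $h^\vee$, and let $\hat\fg=\fg[t,t^{-1}]\oplus\CC K\oplus\CC d$. Kac and Wakimoto found that the characters of certain irreducible highest weight $\hat\fg$-modules $L(\La)$ are built from mock theta functions. In this paper we ask which functions arise when $\La$ is arbitrary.

Fix a Cartan subalgebra $\fh$ of $\fg_{\bar0}$ and positive roots $\Delta_{\bar0+}$, $\Delta_{\bar1+}$, with half sums $\rho_{\bar0}$, $\rho_{\bar1}$. Let $Q$ be the root lattice and $\fh_\RR$ the real form on which the roots are real. For $\fg=ps\ell(n|n)$ we take for $\fh$ all diagonal matrices in $g\ell(n|n)$, with the supertrace form, and we use only weights that vanish on the identity matrix. This refines the usual characters.

We write $q=e^{2\pi i\tau}=e^{-\delta}$ and $e^\mu=e^{2\pi i\mu(z)}$ for $\mu\in\fh^*$, $z\in\fh$. The character and supercharacter $\ch_V^\pm(\tau,z)$ of a highest weight module $V$ are the trace and supertrace of $q^{-d}e^{2\pi iz}$. We normalize the highest weight by $\La(d)=0$. Put
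\[
R_0=e^{\rho_{\bar0}}\prod_{\alpha\in\hat\Delta_{\bar0+}}(1-e^{-\alpha}),\qquad
R_1^\pm=e^{\rho_{\bar1}}\prod_{\alpha\in\hat\Delta_{\bar1+}}(1\pm e^{-\alpha}),
\]
where the products run over the positive affine roots with their multiplicities. Both are holomorphic in $X=\{(\tau,z)\mid\Im\tau>0\}$. Let $k$ be the level of $\La$, and put
\[
\lambda=\La|_\fh+\rho_{\bar0}-\rho_{\bar1},\qquad \cP=\lambda+Q,\qquad B=(k+h^\vee)(.|.)|_\fh .
\]
We abbreviate $B(y)=B(y,y)$ and $B\gamma=B(\gamma,\cdot)$. If $k\ne-h^\vee$, let $B^*$ be the dual form and let $[\mu]=q^{B^*(\mu)/2}e^\mu$. The Casimir operator shows that the \emph{numerator} of $L(\La)$ has the form
\begin{equation}\label{num}
F_\La:=q^{B^*(\lambda)/2}\,\frac{R_0}{R_1^-}\,\ch^-_{L(\La)}=\sum_{\mu\in\cP}c(\mu)[\mu],\qquad c(\mu)\in\ZZ .
\end{equation}
The character is obtained from the supercharacter by a shift of $z$, so we mostly discuss the latter.

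Call a subset $T\subset\Delta_{\bar1+}$ \emph{isotropic} if $(T|T)=0$. If $B^*(\mu,\beta)\in\ZZ$ for all $\beta\in T$, define the \emph{elementary function}
\begin{equation}\label{elem}
E_{\mu,T}=\frac{[\mu]}{\prod_{\beta\in T}\bigl(1-q^{-B^*(\mu,\beta)}e^{-\beta}\bigr)} .
\end{equation}
Translations act on numerators by $(t_\gamma f)(\tau,z)=q^{B(\gamma)/2}e^{B\gamma}f(\tau,z+\tau\gamma)$, so that $t_\gamma E_{\mu,T}=E_{\mu+B\gamma,T}$. If $\Gamma$ is a positive definite lattice, then
\begin{equation}\label{theta}
\Theta^\Gamma_{\mu,T}=\sum_{\gamma\in\Gamma}t_\gamma E_{\mu,T}
\end{equation}
is a mock theta function in the sense of \cite{KW5}. When $\Gamma$ is a direct sum of lattices and half-lines $\ZZ_{\ge0}\gamma_j$, we call (\ref{theta}) a \emph{partial mock theta function}. It is meromorphic in $X$.

For tame integrable modules, the Kac--Wakimoto formula \cite{KW2} expresses $F_\La$ as a finite sum of mock theta functions. It was proved in many cases in \cite{GK2}, and \cite{GS} treats all integrable modules over $s\ell(1|n)^{\wedge}$. Modular properties of such numerators, and of admissible ones in small rank, are studied in \cite{STT,KW4,KW5,KW6}. For general $\La$, Kac and Wakimoto conjectured that the characters are meromorphic in $X$ (\cite{KW5}, after formula (4.4)). For affine Lie algebras at non-critical level this is a theorem of Gorelik and Kac \cite{GK1}. Our first result proves the conjecture, at every level.

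\begin{theorem}\label{A}
For every highest weight $\hat\fg$-module $V$, the series $R_0\ch_V^\pm$ converge absolutely and locally uniformly in $X$. Hence $\ch_V^\pm$ are meromorphic in $X$, with at most simple poles, located on the hyperplanes $\alpha(z)\in\ZZ+\tau\ZZ$, $\alpha\in\Delta_{\bar0+}$.
\end{theorem}

In the remaining theorems the level is \emph{real and non-critical}, meaning that $B$ is real and non-degenerate on $\fh_\RR$. The weight $\La$ is otherwise arbitrary. Call a simple ideal $\fk$ of $\fg_{\bar0}$ \emph{positive} if $B$ is positive definite on the real span of its coroots, and \emph{negative} otherwise. Let $\Delta^\La$ be the set of roots $\alpha$ of the positive ideals for which $\La((\alpha+n\delta)^\vee)\in\ZZ$ for infinitely many $n$. This is a root system. Let $\Delta_1,\dots,\Delta_s$ be its irreducible components. Fix an even $N>0$ such that all $t_{N\alpha^\vee}$, $\alpha\in\Delta^\La$, lie in the integral Weyl group of the affinization of the corresponding ideal. Put $\Gamma_j=N\,\ZZ\Delta_j^\vee$.

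The main results are the next three theorems. The first holds for all $\fg$ and all $\La$.

\begin{theorem}\label{B}
The function
\[
\prod_{\alpha\in\Delta^\La_+}\bigl(t_{N\alpha^\vee}-1\bigr)\,F_\La
\]
is a finite $\ZZ$-linear combination of elementary functions $E_{\mu,T}$.
\end{theorem}

\begin{theorem}\label{C}
Suppose that each $\Delta_j$ either has rank one, or is the root system of an ideal $\fk$ such that $L(\La)$ is an integrable $\hat\fk$-module. Then $F_\La$ is a finite $\ZZ$-linear combination of partial mock theta functions $\Theta^{\Gamma'}_{\mu,T}$. Here $\Gamma'=\Gamma'_1+\dots+\Gamma'_s$, and each $\Gamma'_j$ is either $\Gamma_j$ or, if $\Delta_j=\{\pm\alpha_j\}$, the half-line $\ZZ_{\ge0}N\alpha_j^\vee$.
\end{theorem}

\begin{theorem}\label{D}
Suppose that all $\Delta_j$ have rank one. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $N$, the numerator $F_\La$ is a finite linear combination of mock theta functions attached to the lattice $\Gamma_1+\dots+\Gamma_s$.
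\item[(ii)] For each positive ideal $\fk$, the highest weight $\eta$ of every $\hat\fk$-composition factor of $L(\La)$ satisfies $(\eta+\hat\rho_\fk)(\hat\alpha^\vee)>0$ for all positive integral roots $\hat\alpha$ of $\hat\fk$ whose finite part is in $\Delta^\La$.
\end{enumerate}
\end{theorem}

If $\fk=s\ell_2$ and its roots lie in $\Delta^\La$, condition (ii) is admissibility in the sense of \cite{KW1}. For $\fg=s\ell(2|1)$, $osp(3|2)$, $ps\ell(2|2)$ and $D(2,1;a)$, the hypotheses of Theorems \ref{C} and \ref{D} hold for every $\La$. By quantum reduction, Theorem \ref{C} then describes all irreducible highest weight characters of the corresponding superconformal algebras.

We do not prove an analogue of Theorem \ref{C} for non-integrable components of rank greater than one (see Remark \ref{open}). Nor do we construct non-holomorphic completions of the partial sums.

No formula for the multiplicities in Verma modules over $\hat\fg$ is used. Section 1 proves Theorem \ref{A} by restriction to the even part. In Section 2 we expand the numerator in elementary functions by successively removing its poles. This follows the idea of the polar decomposition in \cite{Z,DMZ}, and the residues involved are character analogues of the Duflo--Serganova reduction, cf.\ \cite{GS}. In Section 3 we show that self-duality bounds the composition factors, in the lowest two-sided cell, of a module over an affine Lie algebra. In Section 4 we turn this bound into a growth estimate which forces the expansion to be finite. Section 5 contains examples.

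Throughout, $C$ and $\eps$ denote positive constants which depend only on $\fg$, $\La$, $N$ unless stated otherwise, and which may change from line to line. The Euclidean norm $|\mu|$ of a complex weight means the norm of its real part. All weights that are compared below have the same imaginary part.

\section{Meromorphic continuation of characters}

Write $\fh=\fz\oplus\bigoplus_\fk\fh_\fk$, where $\fk$ runs over the simple ideals of $\fg_{\bar0}$ and $\fz$ is the common kernel of the even roots. Put
\[
G(y)=\sum_{\beta\in\Delta_{\bar1+}}\beta(y)^2 .
\]
By Weyl group invariance, this decomposition of $\fh$ is orthogonal for $B$ and for $G$. Let $(.,.)_\fk$ be the normalized invariant form of $\fk$. Let $\kappa_\fk$ be the level of $\hat\fk$ plus the dual Coxeter number of $\fk$. Comparing Killing forms, we get
\begin{equation}\label{level}
\kappa_\fk\,(y,y)_\fk=B(y)+G(y),\qquad y\in\fh_\fk .
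\end{equation}

By the triple product identity,
\begin{equation}\label{triple}
R_1^+=\prod_{\beta\in\Delta_{\bar1+}}\Bigl(\prod_{n\ge1}(1-q^n)^{-1}\sum_{r\in\frac12+\ZZ}q^{r^2/2-1/8}e^{r\beta}\Bigr).
\end{equation}
We call the monomials $q^me^\sigma$ occurring in $R_1^+$ \emph{odd monomials}. Since $r^2/2+rb\ge-b^2/2$, they satisfy
\begin{equation}\label{odd}
m+\sigma(y)\ge-\half G(y)-C\quad(y\in\fh_\RR),\qquad\text{and hence}\quad|\sigma|^2\le C(m+1).
\end{equation}

\begin{lemma}\label{support}
Let $V$ be a module with highest weight $\La$, and let $q^ne^\nu$ occur in $R_0\ch^\pm_V$. Then there are an odd monomial $q^me^\sigma$ and integers $n_\fk\ge0$ such that
\[
n\ge m+\sum_\fk n_\fk,\qquad \nu|_\fz=(\lambda+\sigma)|_\fz,\qquad
(\nu,\nu)_\fk=(\lambda+\sigma,\lambda+\sigma)_\fk+2\kappa_\fk n_\fk .
\]
If $\kappa_\fk\neq0$, the restrictions of $\nu$ and $\lambda+\sigma$ to $\fh_\fk$ lie in one orbit of the integral Weyl group of $\hat\fk$, acting by affine transformations.
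\end{lemma}

\begin{proof}
For the Verma module $M(\La)$ we have $R_0\ch^+_{M(\La)}=e^\lambda R_1^+$. So its character is a sum of characters of Verma modules over $\hat\fg_{\bar0}$, indexed by the odd monomials. Every $\hat\fg_{\bar0}$-composition factor of $V$ is therefore a factor of one of these Verma modules.

Such a factor is a tensor product of irreducible modules over the algebras $\hat\fk$ and over a Heisenberg algebra. The numerator of an irreducible subquotient of a Verma module over $\hat\fk$ involves only weights below its highest weight, with the same value of the Casimir operator (\cite{K}, Proposition 9.8). If $\kappa_\fk\ne0$, these weights lie in one orbit of the integral Weyl group \cite{KK}. The Heisenberg algebra contributes only non-negative powers of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $R_0\ch_V^\pm=\sum b_{\nu,n}q^ne^\nu$. Take real parts in Lemma \ref{support} and use (\ref{odd}). We find that $b_{\nu,n}\ne0$ implies $|\nu|^2\le C(n+1)$.

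The numbers $|b_{\nu,n}|$ are bounded by the coefficients of
\[
e^{\rho_{\bar0}}\prod_{\alpha\in\hat\Delta_{\bar0+}}(1+e^{-\alpha})\,\ch^+_{M(\La)} .
\]
For a suitable $y\in\fh_\RR$, this series converges absolutely at $z=\tau y$ for all $\tau\in i\RR_{>0}$. Hence for each $u>0$ there is $C_u$ such that $|b_{\nu,n}|\le C_u\exp\bigl(u(n+\Re\nu(y))\bigr)$. Together with the bound on $\nu$, this gives $|b_{\nu,n}|\le C'_ue^{un}$ for each $u>0$.

For each $n$ there are polynomially many $\nu$ with $b_{\nu,n}\neq0$. On a compact subset of $X$ we have $|e^\nu|=e^{O(\sqrt{n+1})}$ for these $\nu$, while $|q|$ is bounded away from $1$. This proves convergence. The statement about poles follows from the product formula for $R_0$.
\end{proof}

\section{Expansion in elementary functions}

From now on the level is real and non-critical. Choose a $B$-orthogonal decomposition $\fh_\RR=\fh_+\oplus\fh_-$ into a positive definite and a negative definite subspace, so that the real form of each $\fh_\fk$ lies in one of them. Let $\fa_j$ be the real span of $\Delta_j^\vee$. Define $\fa_0$ by the orthogonal decomposition
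\[
\fh_+=\fa_0\oplus\fa_1\oplus\dots\oplus\fa_s .
\]
We write $y_\pm$, $y_j$ for the components of $y\in\fh_\RR$, and $\mu_\pm$, $\mu_j$ for the components of $\Re\mu$. We use the norm $|y|^2=B(y_+)-B(y_-)$ and its dual.

Put $\Gamma=\Gamma_1+\dots+\Gamma_s$. For $\gamma\in\Gamma$ all $\beta(\gamma)$, $\beta$ an odd root, are even integers. Also $(B+G)\gamma\in Q$ by (\ref{level}) and the choice of $N$. Hence $B\gamma\in Q$.

We shall use the following property of an isotropic set $T$:
\begin{equation}\label{R}
\text{$T$ is linearly independent, and its span contains no other element of $\Delta_{\bar1+}$.}
\end{equation}
For the series $s\ell$ and $osp$, the elements of $T$ have the form $\pm\epsilon_i\pm\delta_j$ and involve disjoint sets of indices. For the exceptional algebras, $|T|\le1$. In both cases (\ref{R}) is clear.

Let $Y\subset\fh_\RR$ be the complement of the hyperplanes
\[
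H_{\beta,n}=\{y\mid\beta(y)=n\},\qquad \beta\in\Delta_{\bar1+},\ n\in\ZZ .
\]
Its connected components are called \emph{chambers}. The \emph{order} of a monomial at $y$ is $o_y(q^ae^\mu)=\Re(a+\mu(y))$. It measures the size of the monomial when $\Im z=y\Im\tau$.

A \emph{system} $f$ is a family of formal sums $f_y=\sum_{\mu\in\cP}c_y(\mu)[\mu]$, $y\in Y$, with integer coefficients depending only on the chamber of $y$, and with the following property.

\medskip\noindent
(W) If the chambers of $y$ and $y'$ are adjacent along $H_{\beta,n}$, then the function $c_y-c_{y'}$ is invariant under $\mu\mapsto\mu+\beta$. It vanishes at $\mu$ unless $\beta$ is isotropic and $B^*(\mu,\beta)=-n$.
\medskip

When $\beta$ is isotropic and $B^*(\mu,\beta)=-n$, we call $H_{\beta,n}$ a \emph{$\mu$-wall}. By (W), the number $c_y(\mu)$ depends only on the position of $y$ relative to the $\mu$-walls. The lattice $\Gamma$ acts on systems: $t_\gamma f$ has coefficients $c_{y+\gamma}(\mu-B\gamma)$.

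The function $E_{\mu,T}$ defines a system. To obtain it, expand each factor $(1-u)^{-1}$ as $\sum_{i\ge0}u^i$ if $o_y(u)>0$, and as $-\sum_{i<0}u^i$ if $o_y(u)<0$. All terms of the expansion at $y$ have order at least $o_y([\mu])$.

\begin{lemma}\label{system}
The Fourier expansions of $F_\La$ in the domains where $\Im z/\Im\tau$ lies in a fixed chamber form a system.
\end{lemma}

\begin{proof}
By Theorem \ref{A}, $F_\La$ is a holomorphic function divided by $R_1^-$. So it is holomorphic in each of these domains. By (\ref{num}) it satisfies the heat equation $4\pi i\,\partial_\tau F=\nabla^2_BF$, where $\nabla^2_B$ is the Laplacian of $B$. By analytic continuation this holds everywhere. Hence each Fourier expansion is a sum of multiples of the $[\mu]$. The coefficients are integers, because $1/R_1^-$ expands in each chamber with integer coefficients.

Let $y,y'$ be as in (W) and let $u=q^ne^{-\beta}$. The function $(1-u)F_\La$ is holomorphic across the common face of the two chambers. So $(1-u)(f_y-f_{y'})=0$. Therefore $c_y-c_{y'}$ is invariant under translation by $\beta$. At a point $\mu$ of its support we get
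\[
\half B^*(\mu-i\beta)=\half B^*(\mu)+in\qquad\text{for all } i\in\ZZ .
\]
This forces $B^*(\beta)=0$ and $B^*(\mu,\beta)=-n$.
\end{proof}

Let $S\subset\{0,\dots,s\}$. We say that a system is \emph{$S$-small} if, for every bounded set $D\subset\fh_-$, there are $\eps,C>0$ such that
\begin{equation}\label{small}
c_y(\mu)\ne0,\ y_-\in D\quad\Longrightarrow\quad o_y([\mu])\ge-\half|y_+|^2+\eps\sum_{j\in S}|y_j|^2-C .
\end{equation}

Let $T$ be isotropic, possibly empty. The span of $T$ meets $\fh_+^*$ only in $0$, so the vectors $\beta_-$, $\beta\in T$, are linearly independent. Let $\mu_T$ be the orthogonal projection of $\mu_-$ to their span. Put
\[
\cP_T=\Bigl\{\mu\in\cP\ \Big|\ B^*(\mu,T)\subset\ZZ,\ \ \mu_T\in\sum_{\beta\in T}[0,1)\beta_-\Bigr\}.
\]
This is a set of representatives modulo $\ZZ T$ for the weights $\mu\in\cP$ with $B^*(\mu,T)\subset\ZZ$. It is stable under adding $B\Gamma$.

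\begin{proposition}\label{expansion}
\begin{enumerate}
\item[(a)] Every system $f$ can be written uniquely in the form
\[
f=\sum_{T}\ \sum_{\mu\in\cP_T}a_T[f](\mu)\,E_{\mu,T},\qquad a_T[f](\mu)\in\ZZ,
\]
where $T$ runs over the isotropic sets.
\item[(b)] $a_T[f]$ is linear in $f$, and $a_T[t_\gamma f](\mu)=a_T[f](\mu-B\gamma)$ for $\gamma\in\Gamma$.
\item[(c)] If $f$ is $S$-small, then $\mu_-$ and the $\mu_j$, $j\in S$, are bounded on the support of each $a_T[f]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sum in (a) makes sense, since for each $T$ a given monomial occurs in at most one $E_{\mu,T}$ with $\mu\in\cP_T$.

Suppose $B^*(\mu,T)\subset\ZZ$. Let $H_T(\mu)$ be the intersection of the $\mu$-walls attached to the roots in $T$. By (\ref{R}), a generic point $x\in H_T(\mu)$ lies on no other hyperplane $H_{\beta,n}$. So $2^{|T|}$ chambers meet at $x$. Choose one point $y$ in each, and put
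\[
\partial_Tf(\mu,x)=\sum_y(-1)^{\#\{\beta\in T\,\mid\,\beta(y)>\beta(x)\}}\,c_y(\mu).
\]
By (W), this number does not change when an element of $\ZZ T$ is added to $\mu$. For $f=E_{\mu,T}$ it equals $1$ on $\mu+\ZZ T$ and $0$ elsewhere. Moreover $\partial_{T'}E_{\mu,T}=0$ unless $T'\subset T$. Uniqueness in (a) follows by applying $\partial_T$ for a largest $T$ that occurs. Claim (b) follows from uniqueness.

Assume now that $\partial_{T'}f=0$ whenever $|T'|>r$, and let $|T|=r$. We claim that $\partial_Tf(\mu,x)$ does not depend on $x$. Let $x,x'\in H_T(\mu)$ be generic. After adding a suitable element of $\ZZ T$ to $\mu$, we may assume that $|\Re B^*(\mu,\beta')|$ is as large as we like for all roots $\beta'$ not orthogonal to $T$. Then the only $\mu$-walls near the segment $[x,x']$ are those of $T$, and those of roots $\beta'\notin T$ with $T\cup\{\beta'\}$ isotropic. By (\ref{R}), the latter cut out distinct hyperplanes in $H_T(\mu)$. Move from $x$ to $x'$ inside $H_T(\mu)$, crossing these hyperplanes one at a time at generic points. At each crossing $\partial_Tf(\mu,\cdot)$ changes by $\pm\partial_{T\cup\{\beta'\}}f=0$. This proves the claim.

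Put $a_T(\mu)=\partial_Tf(\mu,x)$ for $|T|=r$, and
\[
g=\sum_{|T|=r}\ \sum_{\mu\in\cP_T}a_T(\mu)E_{\mu,T}.
\]
Then $\partial_{T'}(f-g)=0$ whenever $|T'|\ge r$. Since $\partial_\emptyset f(\mu,y)=c_y(\mu)$, descending induction on $r$ proves (a).

For (c), suppose that $f$ is $S$-small and that $a_T(\mu)\ne0$ in the step just described. The point $x=-B^{-1}(\mu_++\mu_T)$ lies in $H_T(\mu)$, and $x_-$ lies in a bounded set independent of $\mu$. There are points $y$ arbitrarily close to $x$ with $c_y(\mu)\neq0$. Up to an additive constant,
\[
o_x([\mu])=-\half|\mu_+|^2-\half|\mu_-|^2+|\mu_T|^2 .
\]
Letting $y\to x$ in (\ref{small}), we obtain
\[
\half|\mu_-|^2+\eps\sum_{j\in S}|\mu_j|^2\le C .
\]
This is the required bound for $|T|=r$. For these $\mu$, and for $y_-$ in a bounded set,
\[
o_y([\mu])\ge\half|\mu_++By_+|^2-\half|y_+|^2-C\ge-\half|y_+|^2+\tfrac14\sum_{j\in S}|y_j|^2-C' .
\]
So $g$ is $S$-small. Then $f-g$ is $S$-small too, and the induction continues.
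\end{proof}

\section{Self-dual modules over affine Lie algebras}

Fix $j\ge1$, and let $\fk$ be the positive ideal whose root system contains $\Delta_j$. Then $\kappa_\fk$ is a positive rational number. The integral Weyl group $W$ of $\hat\fk$ is a product of irreducible affine Weyl groups $W_i$, one for each $\Delta_i$ contained in the root system of $\fk$. We write $x_i$ for the components of $x\in W$, and put
\[
p_j=\prod_{\alpha\in\Delta_{j+}}(t_{N\alpha^\vee}-1)\in\ZZ[W_j].
\]
Let $p_j^*$ be obtained from $p_j$ by inverting the translations.

We use the Kazhdan--Lusztig basis $C_y=\sum_xh_{x,y}H_x$ of the Hecke algebra, normalized by $h_{x,y}=v^{\ell(y)-\ell(x)}P_{x,y}(v^{-2})\in\ZZ[v]$. We keep the notation $C_y$ for its specialization at $v=1$, which lies in the group ring. Both the $C_y$ and the $h_{x,y}$ are products over the factors $W_i$. Let $\val$ denote the order of vanishing at $v=0$.

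\subsection{The lowest two-sided cell}

Write $W_j=W^0\ltimes\ZZ\Sigma$, where $\Sigma$ is a finite root system with Weyl group $W^0$ and longest element $w_0$. Let $\Xi$ be the weight lattice of $\Sigma$, and embed $W_j$ in the extended group $W^0\ltimes\Xi$. For dominant $\eta\in\Xi$, let $\chi_\eta$ be the central element of the Hecke algebra given by the irreducible character with highest weight $\eta$. Let $n_\eta$ be the longest element of $W^0t_\eta W^0$. We need the following known facts about the lowest two-sided cell $\mathbf c$ of the extended group.

\begin{enumerate}
\item[(H1)] The span $I$ of the $C_y$, $y\in\mathbf c$, is a two-sided ideal containing $C_{w_0}$. There are finite families $U_a$, $U'_b$ in the Hecke algebra such that these $C_y$ are exactly the products $U_a\,\chi_\eta C_{w_0}\,U'_b$. The difference $\ell(y)-\ell(n_\eta)$ is bounded (\cite{X}; see also \cite{Bl}, Section 4).
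\item[(H2)] $\chi_\eta C_{w_0}=C_{n_\eta}$. For $\zeta$ dominant and $z\in W^0t_\zeta W^0$,
\[
h_{z,n_\eta}=v^{\ell(n_\zeta)-\ell(z)}\sum_{w\in W^0}\det(w)\,\mathcal K_{v^2}\bigl(w(\eta+\rho_\Sigma)-\zeta-\rho_\Sigma\bigr).
\]
Here $\mathcal K_{u}(\xi)$ counts the ways of writing $\xi$ as a sum of positive roots of $\Sigma$, with weight $u$ for each summand \cite{L1,Ka}.
\item[(H3)] Let $D\in\ZZ[\Xi]$ be the Weyl denominator, and put $\mathcal A(f)=\sum_{w\in W^0}\det(w)w(f)$. The ring $\ZZ[\Xi]$ is free of finite rank over its $W^0$-invariants, and the pairing $\mathcal A(fg)/D$ is perfect (\cite{St}; \cite{KL}, Section 1).
\end{enumerate}

\begin{lemma}\label{cell}
\begin{enumerate}
\item[(a)] If $y\in\mathbf c$, then $\val h_{z,y}\ge\eps\,\ell(y)-C(\ell(z)+1)$ for all $z$.
\item[(b)] For $x\in W_j$, the element $p_j^*x\in\ZZ[W_j]$ is a linear combination of elements $C_y$ with $y\in\mathbf c$ and $\ell(y)\ge\eps\,\ell(x)-C$.
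\end{enumerate}
\end{lemma}

\begin{proof}
(a) A vector of norm $R$ is not a sum of fewer than $\eps R$ roots. So (H2) gives $\val h_{z,n_\eta}\ge\eps(|\eta|-|\zeta|)-C$. This is the claim for $y=n_\eta$. Multiplication by the fixed elements $U_a$, $U'_b$ changes lengths and valuations by bounded amounts. So the general case follows from (H1).

(b) We work at $v=1$, where $C_{w_0}=\sum_{w\in W^0}w$. Let $\theta_i$, $\theta'_i$ be dual bases for the pairing in (H3). Then
\begin{equation}\label{dual}
f=\sum_i\theta_i\,\mathcal A(f\theta_i')/D\qquad\text{for all } f\in\ZZ[\Xi].
\end{equation}
Distinct automorphisms of a domain are linearly independent, so $\sum_i\theta_i\,w(\theta'_i)=\delta_{w,1}D$. Hence $D=\sum_i\theta_iC_{w_0}\theta'_i\in I$. Since $D$ divides $p_j^*$ in $\ZZ[\Xi]$, we get $p_j^*\in I$.

Write $x=t_\mu w$ with $w\in W^0$. By (\ref{dual}),
\[
p_j^*x=\sum_i\frac{\mathcal A(t_\mu\theta'_i)}{D}\cdot p_j^*\theta_iw .
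\]
By the Weyl character formula, the first factor is a combination of the $\chi_\eta$ with $|\eta|\ge|\mu|-C$. The second factor belongs to a fixed finite subset of $I$. So it is a combination of the $U_a\chi_{\eta'}C_{w_0}U'_b$ with $\eta'$ bounded. Every constituent $\chi_{\eta''}$ of $\chi_\eta\chi_{\eta'}$ satisfies $|\eta''|\ge|\eta|-|\eta'|$. Now apply (H1).
\end{proof}

\subsection{Modules}

In this subsection, weights are weights of $\hat\fk$. We write $\hat\rho$ for its Weyl vector, $R_\fk$ for its denominator and $\fn_-$ for its negative nilpotent subalgebra. Let $M_\nu$ and $L_\nu$ be the Verma module and the irreducible module with highest weight $\nu-\hat\rho$. The norm $|\nu|$ refers to the finite part of $\nu$. All modules lie in the category $\cO$ and have integral Weyl group $W$.

A module of shifted level $\kappa_\fk$ is a direct sum of its blocks \cite{DGK}. The simple objects of a block are the $L_{x\xi}$, $x\in W$, for a weight $\xi$ with $x\xi\le\xi$ for all $x$. The stabilizer $W_\xi$ is a finite parabolic subgroup. Each component $\xi_i$ lies in the closed fundamental alcove of $W_i$. Therefore, with constants independent of the block,
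\begin{equation}\label{length}
\eps\,\ell(x_i)-C\le|(x\xi)_i|\le C(\ell(x_i)+1).
\end{equation}

For a block of positive shifted level with $W_\xi=1$ we need two further facts.
\begin{enumerate}
\item[(O1)] $[M_{x\xi}:L_{y\xi}]=h_{x,y}(1)$ \cite{KT}.
\item[(O2)] Each $L_{y\xi}$ has a finitely generated projective cover $P_y$. The spaces $\Hom(P_x,P_y)$ have gradings, compatible with composition, with graded dimension $\sum_zh_{z,x}h_{z,y}$.
\end{enumerate}
Fact (O2) is Fiebig's description of the projectives by Soergel modules \cite{F}, combined with (O1) and Soergel's formula for morphisms \cite{S}. See also \cite{SVV}.

For a module $M$ in the block of $\xi$, let $c_M(x)$ be the coefficient of $e^{x\xi}$ in $R_\fk\ch M$. We extend $c_M$ linearly to $\ZZ[W]$. Let $M'$ be the component of $M\otimes L_{2\hat\rho}$ in the block of the regular weight $\xi'=\xi+\hat\rho$. Here $L_{2\hat\rho}$ is the integrable module with highest weight $\hat\rho$. The functor $M\mapsto M'$ is exact and commutes with contragredient duality.

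\begin{lemma}\label{translate}
We have $c_{M'}=c_M$, and $[M':L_{y\xi'}]=c_M(C_y)$. If $x\xi'-\hat\rho$ is a weight of $M'/\fn_-M'$, then $x\xi-\hat\rho$ is a weight of $M/\fn_-M$.
\end{lemma}

\begin{proof}
Suppose $\nu+\eta=x\xi'$, where $\nu\in W\xi$ and $\eta$ is a weight of $L_{2\hat\rho}$. Since $x^{-1}\nu\le\xi$ and $x^{-1}\eta\le\hat\rho$, we get $\nu=x\xi$ and $\eta=x\hat\rho$. This weight $\eta$ has multiplicity one, so $c_{M'}=c_M$. The second claim now follows from (O1).

Let $M^0$ be a complement to $\fn_-M$ in $M$ spanned by weight vectors. Then $M^0\otimes L_{2\hat\rho}$ generates $M\otimes L_{2\hat\rho}$ over $\fn_-$. The weights of $M^0$ lie in $W\xi-\hat\rho$, because each gives a non-zero map from $M$ to a dual Verma module. So the last claim follows from the first paragraph.
\end{proof}

\begin{proposition}\label{even}
Let $M$ be a self-dual module of shifted level $\kappa_\fk$. Suppose that all weights $\nu-\hat\rho$ of $M/\fn_-M$ satisfy $|\nu|\le R$.
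\begin{enumerate}
\item[(a)] If $e^\nu$ occurs in $p_j(R_\fk\ch M)$, then $|\nu_j|\le C(R+1)$, where $C$ does not depend on $M$ or $R$.
\item[(b)] Let $\Delta_j$ have rank one. Then $p_j(R_\fk\ch M)=0$ if and only if every composition factor $L_{x\xi}$ of $M$ satisfies $x_j=1$ and $W_\xi\cap W_j=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $M\ne0$ lies in one block. Put $c=c_M$. By Lemma \ref{translate} and (\ref{length}), $M'$ is self-dual, and the weights $x\xi'-\hat\rho$ of $M'/\fn_-M'$ satisfy $\ell(x)\le r$, where $r=C(R+1)$.

A maximal weight of a non-zero quotient of $M'$ is a weight of $M'/\fn_-M'$. So every non-zero quotient of $M'$ has a composition factor $L_{x\xi'}$ with $\ell(x)\le r$. This has two consequences. First, $M'$ is a quotient of a direct sum of modules $P_x$ with $\ell(x)\le r$. Second, by self-duality, every non-zero submodule of $M'$ has a composition factor $L_{x\xi'}$ with $\ell(x)\le r$.

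Suppose $c(C_y)\ne0$. Then there is a non-zero map $\phi:P_y\to M'$. By the second consequence, $\phi\psi\ne0$ for some $\psi:P_{x'}\to P_y$ with $\ell(x')\le r$. By the first, $\phi$ lifts to a direct sum of modules $P_x$ with $\ell(x)\le r$. Thus there is a non-zero composite
\[
P_{x'}\longrightarrow P_y\longrightarrow P_x,\qquad \ell(x),\ \ell(x')\le r .
\]
We may take both maps homogeneous. By (O2), their degrees are non-negative, and the degree of the composite is at most $2r$. So $\Hom(P_y,P_x)$ is non-zero in some degree at most $2r$. By (O2) again, there is $z\le x$ with $\val h_{z,y}\le2r$. In particular $\val h_{z_j,y_j}\le2r$ and $\ell(z_j)\le r$. Lemma \ref{cell}(a) now gives
\begin{equation}\label{bound}
c(C_y)\ne0,\quad y_j\in\mathbf c\quad\Longrightarrow\quad\ell(y_j)\le C(R+1).
\end{equation}

The coefficient of $e^{x\xi}$ in $p_j(R_\fk\ch M)$ is $c(p_j^*x)$. By Lemma \ref{cell}(b) and (\ref{bound}), it vanishes unless $\ell(x_j)\le C(R+1)$. With (\ref{length}) this proves (a).

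In (b), $W_j$ is the infinite dihedral group, $\mathbf c\cap W_j=W_j\setminus\{1\}$, and $C_y=\sum_{x\le y}x$ for $y\in W_j$. Suppose $p_j(R_\fk\ch M)=0$. Fix $y'$ in the product of the other factors of $W$, and put $c'(x)=c(xC_{y'})$ for $x\in W_j$. By (\ref{bound}), $c'(C_y)=0$ for all long $y$. Taking differences of these equations, we find that $c'(x)$ is a constant multiple of $(-1)^{\ell(x)}$ for long $x$. Since $c'$ is invariant under a non-trivial translation, this holds for all $x$.

It follows that $c(C_y)=0$ whenever $y_j\ne1$, and that $c(xw)=(-1)^{\ell(w)}c(x)$ for $w\in W_j$. But $c\ne0$ is right invariant under $W_\xi$. So $W_\xi\cap W_j=1$. If $L_{x\xi}$ is a factor of $M$, then Lemma \ref{translate} shows that $(L_{x\xi})'$ has a factor $L_{y\xi'}$ with $y\in xW_\xi$. This is a factor of $M'$, so $x_j=y_j=1$.

Conversely, if $x_j=1$ and $W_\xi\cap W_j=1$, then $R_\fk\ch L_{x\xi}$ is anti-invariant under $W_j$, by the character formula of \cite{KT}. So it is killed by $p_j$.
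\end{proof}

\section{Proof of Theorems \ref{B}, \ref{C} and \ref{D}}

Let $L=L(\La)$ and $\Phi=R_0\ch^-_L$, so that $F_\La=q^{B^*(\lambda)/2}\Phi/R_1^-$. Let $A$ be the restriction of $B+G$ to $\fh_+$. It is positive definite, and the spaces $\fa_i$ are mutually orthogonal for $A$.

For $\gamma\in\Gamma$, let $t_\gamma$ act on $\Phi$ by the formula of the Introduction with $B+G$ in place of $B$. By (\ref{level}), for $\gamma\in\fh_\fk$ this is the action of the affine Weyl group of $\hat\fk$. With $G$ in place of $B$, the same formula fixes $R_1^-$, because all $\beta(\gamma)$ are even. Hence
\begin{equation}\label{transfer}
p_jF_\La=q^{B^*(\lambda)/2}\,(p_j\Phi)/R_1^- .
\end{equation}
Attach to a monomial $q^ne^\nu$ the number
\[
\omega(\nu,n)=\Re n-\half A^*(\nu_+).
\]
The translations $t_\gamma$, $\gamma\in\Gamma$, preserve $\omega$, $\nu_-$ and $\nu_0$.

\begin{lemma}\label{est}
\begin{enumerate}
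\item[(a)] Every odd monomial satisfies $\omega(\lambda+\sigma,m)\ge\eps|\sigma|^2-C$.
\item[(b)] Every monomial of $\Phi$ satisfies $\omega(\nu,n)\ge\eps(|\nu_-|^2+|\nu_0|^2)-C$.
\item[(c)] Every monomial of $p_j\Phi$ satisfies $\omega(\nu,n)\ge\eps(|\nu_-|^2+|\nu_0|^2+|\nu_j|^2)-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $B$ is positive definite on $\fh_+$, we have $G\le\theta A$ there, for some $0<\theta<1$. Optimizing (\ref{odd}) over $y\in\fh_+$ gives $\half A^*(\sigma_+)\le\theta m+C$. Hence
\[
\omega(\lambda+\sigma,m)\ge(1-\theta)m-C(1+|\sigma|).
\]
Now use $|\sigma|^2\le C(m+1)$.

(b) Apply Lemma \ref{support}. By (\ref{level}), for a positive ideal $\fk$ the number $n_\fk$ is exactly the increase of $\half A^*$ on $\fh_\fk$ from $\lambda+\sigma$ to $\nu$. Therefore
\[
\omega(\nu,n)\ge\omega(\lambda+\sigma,m)+\sum_{\fk\text{ negative}}n_\fk .
\]
The same lemma gives $|\nu_-|^2\le C\bigl(1+|\sigma|^2+\sum_{\fk\text{ negative}}n_\fk\bigr)$. The integral Weyl group of a positive ideal is either finite, or a product of groups $W_i$, which do not change $\nu_0$. So $|\nu_0|\le C(1+|\sigma|)$. Now (b) follows from (a).

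(c) The inequality of (b) holds for $p_j\Phi$ as well. So it suffices to prove $\omega\ge\eps|\nu_j|^2-C$.

Let $\fg^+$ be the sum of the positive ideals, and $\hat\fn^+_-$ the negative nilpotent subalgebra of $\hat\fg^+$. Take the operator $-d$, subtract the Sugawara operators $L_0$ of the positive ideals, and add a suitable function of the $\fz$-weight. We obtain an operator $\Omega$ on $L$ which commutes with $\hat\fg^+$ and $\fh$. On a $\hat\fg^+$-highest weight vector of degree $n$ and weight $\nu-\rho_{\bar0}$, its eigenvalue has real part $\omega(\nu,n)$. Let $L[w]$ be the sum of the generalized eigenspaces of $\Omega$ whose eigenvalues have real part $w$.

The numerator of $L[w]$ with respect to $\hat\fg^+$ involves only monomials with $\omega=w$. The remaining factor of $R_0$ involves only non-negative powers of $q$, and weights that vanish on $\fh_+$. So
\begin{equation}\label{above}
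\text{all monomials of $R_0\ch^-L[w]$ satisfy $\omega\ge w$.}
\end{equation}

The space $L/\hat\fn_-^+L$ is spanned by the images of PBW monomials in the negative root vectors not belonging to $\hat\fg^+$. Such a monomial has degree $n\ge m$, and its weight $\nu-\rho_{\bar0}$ satisfies $\nu_+=(\lambda+\sigma)_+$, for some odd monomial $q^me^\sigma$. On a weight space of $L/\hat\fn_-^+L$ the operator $\Omega$ acts by the same scalar as on a highest weight vector. So if this weight occurs in $L[w]/\hat\fn^+_-L[w]$, then (a) gives $|\sigma|^2\le C(w+C)$.

Let $\fk$ be the ideal to which $\Delta_j$ belongs. Decompose $L[w]$ by parity and by the weights of the orthogonal complement of $\fh_\fk$ in $\fh$. We call the resulting $\hat\fk$-modules \emph{pieces}. Root vectors of the other ideals do not change $\fh_\fk$-weights. So each piece $M$ is generated over $\fn_-$ by vectors of non-negative degree whose $\fh_\fk$-weights have norm at most $R$, where $R^2=C(w+C)$. In particular $M$ lies in $\cO$.

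The contravariant form of $L$ is non-degenerate, and $\Omega$ is self-adjoint for it. So each piece is self-dual. By Proposition \ref{even}(a), the monomials of $p_j(R_\fk\ch M)$ satisfy $|\nu_j|^2\le C(w+C)$. The operator $p_j$ commutes with multiplication by $R_0/R_\fk$, and this factor does not change $\nu_j$. So the same bound holds for $p_j(R_0\ch^-L[w])$. By (\ref{above}) we may replace $w$ by $\omega(\nu,n)$ in it. Summing over $w$ completes the proof.
\end{proof}

\begin{proposition}\label{gap}
The system $F_\La$ is $\{0\}$-small. For each $j\ge1$, the system $p_jF_\La$ is $\{0,j\}$-small.
\end{proposition}

\begin{proof}
Let $q^ne^\nu$ be a monomial of $\Phi$ (resp.\ $p_j\Phi$), and let $S=\{0\}$ (resp.\ $\{0,j\}$). Completing the square gives
\[
o_y(q^ne^\nu)=\omega(\nu,n)+\half A^*(\nu_++Ay_+)-\half A(y_+)+\nu_-(y_-).
\]
Let $y_-$ stay in a bounded set; the constants may now depend on this set. The term $\eps|\nu_-|^2$ from Lemma \ref{est} absorbs $\nu_-(y_-)$. For $i\in S$ we have $\eps|\nu_i|^2+\half A^*(\nu_i+Ay_i)\ge\eps'|y_i|^2$ for some $\eps'>0$. Thus
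\begin{equation}\label{o1}
o_y(q^ne^\nu)\ge-\half A(y_+)+\eps'\sum_{i\in S}|y_i|^2-C .
\end{equation}

For $y\in Y$, we can write $R_1^-$ as $\pm$ its monomial of least order, times a product of factors $1-u$ with $o_y(u)>0$. By (\ref{triple}), that least order is at most $-\half G(y)+C$. Also, $\fh_-$ is $G$-orthogonal to $\fa_1,\dots,\fa_s$. So every monomial in the expansion of $1/R_1^-$ at $y$ has order at least
\begin{equation}\label{o2}
\half G(y)-C\ \ge\ \half G(y_+)-C'(1+|y_0|).
\end{equation}
Add (\ref{o1}) and (\ref{o2}), and use (\ref{transfer}) and $A-G=B$. The term linear in $|y_0|$ is absorbed because $0\in S$. This gives (\ref{small}).
\end{proof}

Put $a_T=a_T[F_\La]$, and let $t_\gamma$ act on these functions by $(t_\gamma a)(\mu)=a(\mu-B\gamma)$. Propositions \ref{expansion} and \ref{gap} give:
\begin{equation}\label{key}
\begin{gathered}
\text{$\mu_-$ and $\mu_0$ are bounded on the support of $a_T$;}\\
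\text{$\mu_j$ is bounded on the support of $p_ja_T$, for $j=1,\dots,s$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
The operators $p_j$ commute, and $p_j$ moves only the component $\mu_j$. By (\ref{key}), the support of $p_1\cdots p_sa_T$ is a bounded subset of the discrete set $\cP$. So it is finite. By Proposition \ref{expansion}, $p_1\cdots p_sF_\La$ has the same Fourier expansions as a finite sum of elementary functions. Hence it equals this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The lattice $\Gamma$ has full rank in $\fa_1\oplus\dots\oplus\fa_s$. So by (\ref{key}), the support of $a_T$ lies in finitely many cosets of $B\Gamma$. On each coset we regard $a_T$ as a function on $\Gamma_1\times\dots\times\Gamma_s$.

If $\Delta_j$ is the root system of an ideal with respect to which $L$ is integrable, then $\Phi$ is invariant under $\Gamma_j$. Hence so are $F_\La$ and $a_T$. If $\Delta_j$ has rank one, then $\Gamma_j\cong\ZZ$ and $p_j$ is the difference operator in this variable. By (\ref{key}), $a_T$ is constant in this variable on each side of a bounded interval, and the interval does not depend on the other variables.

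The functions on $\ZZ$ which are constant on each side of a fixed interval are spanned over $\ZZ$ by the constant $1$ and finitely many characteristic functions of half-lines $\ZZ_{\ge m}$. Therefore $a_T$ is a finite $\ZZ$-linear combination of characteristic functions of sets $\mu+B\Gamma'$, with $\Gamma'$ as in the theorem. Substitute this in Proposition \ref{expansion}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Condition (ii) does not involve $N$. So it suffices to prove the equivalence for each fixed $N$. Condition (i) clearly implies $p_jF_\La=0$ for all $j$. Conversely, if all $p_jF_\La$ vanish, then the $a_T$ are $\Gamma$-invariant, and the previous proof gives (i). By (\ref{transfer}), condition (i) is thus equivalent to $p_j\Phi=0$ for all $j$.

The operator $p_j$ commutes with multiplication by the factors of $R_0$ that do not belong to $\hat\fk$. It preserves $\omega$, the parity of a weight, and the restriction of a weight to the orthogonal complement of $\fh_\fk$. Hence $p_j\Phi=0$ if and only if $p_j(R_\fk\ch M)=0$ for every piece $M$ in the proof of Lemma \ref{est}(c). By Proposition \ref{even}(b), this holds if and only if the shifted highest weights of all composition factors are dominant and regular for $W_j$. This is condition (ii).
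\end{proof}

\begin{remark}\label{open}
For components of any rank, let $E$ be the finite sum in Theorem \ref{B}, and let $\mathcal K$ be the Kostant partition function of the coroots of $\Delta^\La$. Then $F_\La$ differs from the convergent series
\[
(-1)^{|\Delta_+^\La|}\sum_\gamma\mathcal K(\gamma)\,t_{N\gamma}E
\]
by a solution of the homogeneous equation. In rank one, homogeneous solutions are periodic. In higher rank they also reflect the composition factors in the intermediate two-sided cells. The analogue of Lemma \ref{cell}(a) fails for those cells in general, because the $W$-graph need not be locally finite \cite{L2}. We expect that the functions $a_T$ are always piecewise quasi-polynomial, but we have not proved this.
\end{remark}

\section{Examples}

\subsection{Case $\Delta^\La=\emptyset$}
Here $F_\La$ is itself a finite sum of elementary functions. This holds for every $\La$ when all $\kappa_\fk$ with $\fk$ positive are irrational. It also holds for every $\La$ when there is no positive ideal. The latter happens for $s\ell(m|1)$ and $osp(2|2n)$ when $B$ is negative on $s\ell_m$, resp.\ $sp_{2n}$.

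\subsection{Case $\fg=s\ell(m|2)$, $osp(m|2)$, $osp(3|2n)$, $F(4)$, $G(3)$}
Suppose that the sign of $k+h^\vee$ makes $B$ negative on $s\ell_m$, $so_m$, $sp_{2n}$, $so_7$, $G_2$ respectively. Then the only positive ideal is $s\ell_2$. So Theorems \ref{C} and \ref{D} apply to every $L(\La)$ of such a level.

\subsection{Case $\fg=s\ell(2|1)$, $osp(3|2)$, $ps\ell(2|2)$, $D(2,1;a)$ with $a\in\RR$}
All simple ideals of $\fg_{\bar0}$ are isomorphic to $s\ell_2$. So Theorems \ref{C} and \ref{D} apply to every $L(\La)$ of real non-critical level.

Let $W_k(\fg)$ be the $W$-algebra attached to a minimal gradation of $\fg$, with highest root $\theta$. Put $x=\theta^\vee/2$ and $\fh^\natural=\ker\theta$. Up to free fields, these $W$-algebras are the $N=2$, $N=3$, $N=4$ and big $N=4$ superconformal algebras respectively \cite{KW3}. Let $1/R_W$ be the infinite product which gives the supercharacter of a Verma module over $W_k(\fg)$, divided by its leading monomial.

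\begin{corollary}
Let $k$ be real and non-critical, and let $V$ be any irreducible highest weight module over $W_k(\fg)$ in the Neveu--Schwarz sector. Then, up to a monomial factor, $R_W\ch^-_V(\tau,z)$ is a finite $\ZZ$-linear combination of the functions
\[
\Theta^{\Gamma'}_{\mu,T}(\tau,z-\tau x),\qquad z\in\fh^\natural,
\]
with $\Gamma'$ as in Theorem \ref{C}.
\end{corollary}

\begin{proof}
The quantum reduction functor $H$ takes Verma modules to Verma modules \cite{KW3}. By Arakawa's theorem \cite{A}, it is exact, and $V\cong H(L(\La))$ for some $\La$. Apply it to the expansion (\ref{num}) of $L(\La)$ in Verma modules. Up to a monomial factor, we obtain
\[
R_W\ch^-_V(\tau,z)=F_\La(\tau,z-\tau x).
\]
Every positive odd root takes the value $\half$ on $x$. So $-x$ lies inside the chamber in which the expansion (\ref{num}) is valid. Now apply Theorem \ref{C}.
\end{proof}

\end{document}
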